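\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\title{On global weak solutions to the Navier-Stokes equations with large $L_3$-initial data in rough unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Seregin and \v Sver\'ak on existence, stability under weak convergence, and uniqueness of weak $L_3$-solutions are extended to a wide class of unbounded domains with the no-slip condition. The class contains all Lipschitz graph domains, non-periodic porous media, and all uniformly Lipschitz domains whose Helmholtz projection is bounded in some $L_p$ with $p>3$. No $L_3$-estimate for the Stokes semigroup is assumed. We also show that the existence theorem fails in some uniformly smooth domains.
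\end{abstract}

\section{Introduction}

We study the Navier-Stokes system in a domain $\Omega\subset\R^3$,
\begin{equation}\label{system}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad \dv v=0\qquad\text{in }Q_T=\Omega\times]0,T[,
\end{equation}
with
\begin{equation}\label{ic}
v|_{\partial\Omega}=0,\qquad v(\cdot,0)=v_0.
\end{equation}
Let $J_r$ be the closure in $L_r(\Omega)$ of $C^\infty_{0,0}(\Omega)$, the smooth compactly supported solenoidal fields. We put $H=J_2$ and $V=H\cap H^1_0(\Omega)$. We write $P$ for the orthogonal projection onto $H$, $A$ for the self-adjoint operator in $H$ given by the Dirichlet integral on $V$, and $S(t)=e^{-tA}P$. Our main interest is in large data $v_0\in J_3$ and unbounded $\Omega$, so the energy may be infinite.

For $\Omega=\R^3$, global weak solutions with such data go back to Calder\'on \cite{Cal} and Lemari\'e-Rieusset \cite{LR}. Seregin and \v Sver\'ak \cite{SS} sought them in the form $v=v^1+v^2$, with $v^1=S(t)v_0$ and $v^2$ in the energy class. They proved that these solutions exist and that their class is closed under weak convergence of the data. They also proved uniqueness for a short time, and for as long as one solution stays bounded in $L_3$. The method was designed for domains in which
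\begin{equation}\label{good}
\sup_{t>0}\big(\|v^1(t)\|_3+\sqrt t\,\|\nabla v^1(t)\|_3\big)+\|v^1\|_{5,Q_\infty}\le c\|v_0\|_3,
\end{equation}
and the proofs were given for $\R^3$.

In the whole space, the theory has been extended to the weak Lebesgue space $L^{3,\infty}$ \cite{BSS} and to critical Besov spaces \cite{AB}. The half-space is treated in \cite{BS,MMP}. For smooth exterior domains, existence is due to Maremonti for $L^{3,\infty}$ and to Palma for $L_r$, $2<r<3$; see \cite{Pal} and the references there. Mild $L_3$-solutions are known in bounded and exterior Lipschitz domains \cite{To,TW}. They rest on resolvent estimates of Shen, recently improved in \cite{Sh}. For general uniformly smooth domains, there is the theory of \cite{FKS}, which requires finite energy, and the $L_p$-theory of the Stokes operator in \cite{GHHS}, which requires the Helmholtz decomposition in $L_p$. For the local energy inequality at an irregular boundary, see \cite{Br}.

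Leray-Hopf solutions exist in every domain, so one may ask whether any hypothesis is needed for $L_3$. We show that one is needed. We also show that \eqref{good} can be replaced by the two conditions below, neither of which involves the Stokes system. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{definition}\label{domains}
A domain $\Omega$ is locally uniform if there are $\kappa\ge1$ and $r_0>0$ with the following property. Any $x,y\in\Omega$ with $|x-y|<r_0$ are joined in $\Omega$ by a curve of length at most $\kappa|x-y|$, each point $z$ of which cuts off an arc of length at most $\kappa d(z)$. If $r_0=\infty$, the domain is called uniform.

Let $3<p<\infty$. We say that $\Omega$ satisfies $(H_p)$ if there are a constant $\Lambda$ and a family $\mathcal W$ of positive Lipschitz functions on $\R^3$ such that $\sup_{\omega\in\mathcal W}\omega\ge1$ on $\Omega$ and, for all $\omega\in\mathcal W$ and $f\in L_2(\Omega)$,
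$$\omega\le\Lambda,\quad|\nabla\omega|\le\Lambda\omega,\quad\|\omega\|_{\frac p{p-2},\Omega}\le\Lambda,\quad\int_\Omega|Pf|^2\omega\le\Lambda\int_\Omega|f|^2\omega.$$
\end{definition}

Locally uniform domains were introduced by Jones \cite{Jo}. They include all uniformly Lipschitz domains and many domains with fractal boundary.

\begin{pro}\label{examples}
Let $\Omega$ be locally uniform.

{\rm(a)} Suppose that, for some $c$ and $K$, we have $|\Omega\cap B(x,r)|\ge r^3/c$ whenever $x\in\Omega$ and $r<\operatorname{diam}\Omega$, and
$$\inf_{\bar\phi\in\R}\|\phi-\bar\phi\|_{6,\Omega\cap B}\le c\|\nabla\phi\|_{2,\Omega\cap KB}$$
for all balls $B$ and all $\phi\in W^1_{2,\rm loc}(\Omega)$. Then $(H_p)$ holds for some $p>3$.

{\rm(b)} If $P$ is bounded in $L_p(\Omega)$, where $3<p<\infty$, then $(H_p)$ holds.
\end{pro}

Case (a) covers all uniform domains, in particular bounded, exterior and graph Lipschitz domains. It also covers non-uniform domains, such as the complement of an arbitrary family of closed unit balls whose mutual distances are at least one. Case (b) covers, for instance, straight layers and cylinders. \emph{Except in Theorem \ref{counter} and Section 7, we assume that $\Omega$ is locally uniform and satisfies $(H_p)$.}

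The main idea is as follows. The weights $\omega$ define a space $X\supset L_2+L_p$ on which $P$ and $S(t)$ act. We do not know that $v^1\otimes v^1\in L_2(Q_T)$. So we replace $v^1$, as in \cite{Cal}, with a mild solution $U=U_a$ of
\begin{equation}\label{mild}
U(t)=S(t)a-\int_0^tS(t-s)\dv(U\otimes U)(s)\,ds.
\end{equation}
It exists on $]0,T]$ if $a$ is \emph{$T$-small} in the sense of Definition \ref{small}. Every $a$ with a sufficiently small $L_p$-norm is $T$-small.

\begin{definition}\label{weak}
Let $v_0=Pf$ with $f\in L_2+L_p$. A field $v$ is a weak solution to \eqref{system}, \eqref{ic} in $Q_T$ if there is a $T$-small $a$ with $v_0-Pa\in L_2$ such that $U=U_a$ and $w=v-U$ have the following properties.

{\rm(i)} $w\in L_\infty(0,T;H)\cap L_2(0,T;V)$ is weakly continuous on $[0,T]$ with values in $H$, and $w(0)=v_0-Pa$.

{\rm(ii)} $\|w(t)-w(0)\|_2\to0$ as $t\downarrow0$.

{\rm(iii)} $\frac d{dt}(w,y)+(\nabla w,\nabla y)=(v\otimes v-U\otimes U,\nabla y)$ for all $y\in V$.

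{\rm(iv)} System \eqref{system} holds in the sense of distributions with a pressure $q$ that belongs to $L_{1,\rm loc}(]0,T[;L_2(\Omega\cap B(R)))$ for every $R$, and
\begin{equation}\label{lei}
2\int_{Q_T}\varphi|\nabla v|^2\le\int_{Q_T}\Big(|v|^2(\partial_t\varphi+\Delta\varphi)+(|v|^2+2q)\,v\cdot\nabla\varphi\Big)
\end{equation}
for all non-negative $\varphi\in C_0^\infty(\R^3\times]0,T[)$.

A global weak solution is a field that is a weak solution in every $Q_T$.
\end{definition}

\begin{remark}\label{compare}
The definition does not depend on the choice of $a$, and it implies that $v(t)\to v_0$ in $L_2$ on bounded sets. Inequality \eqref{lei} holds up to the boundary. If $v^1\in L_4(Q_T)$, which follows from \eqref{good}, then {\rm(i)} and {\rm(ii)} say that $v-v^1$ is a weakly continuous field in the energy class that tends to zero in $L_2$ as $t\downarrow0$. This is the structure used in \cite{SS}.
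\end{remark}

\begin{theorem}\label{existence}
For every $f\in L_2+L_p$, there is a global weak solution with $v_0=Pf$. In particular, there is one for every $v_0\in J_r$, $2\le r\le p$.
\end{theorem}

\begin{theorem}\label{convergence}
Let $2<r<p$. Let $f^{(m)}$ be bounded in $L^{r,\infty}(\Omega)$ and converge to $f$ in the sense of distributions. Let $v^{(m)}$ be any global weak solutions with data $Pf^{(m)}$. Then a subsequence converges in $L_{3,\rm loc}(\overline\Omega\times]0,\infty[)$ to a global weak solution with datum $Pf$.
\end{theorem}

The theorem applies, in particular, to every weakly convergent sequence in $J_3$.

\begin{theorem}\label{uniqueness}
Let $f\in L_3(\Omega)$, and let $v$ and $\widetilde v$ be weak solutions in $Q_T$ with datum $Pf$.

{\rm(a)} There is $T_0=T_0(f,\Omega)>0$ such that $v=\widetilde v$ for $t\le\min\{T,T_0\}$.

{\rm(b)} If $v\in L_\infty(0,T;L_3)$, then $v=\widetilde v$ in $Q_T$.
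\end{theorem}

Our last result shows that no amount of boundary smoothness can replace a global hypothesis. We call $v$ a \emph{very weak solution} in $Q_T$ if it is square integrable on bounded subsets of $Q_T$, its extension by zero is solenoidal, and
\begin{equation}\label{vw}
\int_{Q_T}\big(v\cdot(\partial_t\Psi+\Delta\Psi)+v\otimes v:\nabla\Psi\big)=-\int_\Omega v_0\cdot\Psi(\cdot,0)
\end{equation}
for all solenoidal $\Psi\in C^\infty(\overline Q_T)$ with bounded support that vanish on $\partial\Omega$ and near $t=T$.

\begin{theorem}\label{counter}
There are a uniformly $C^\infty$ domain $\Omega$ and a smooth field $v_0\in J_3$, as small as we please, with the following property. For no $T>0$ and no $\nu<7/6$ is there a very weak solution in $Q_T$ such that
\begin{equation}\label{growth}
\int_0^T\int_{\Omega\cap B(R)}|v|^2=O(R^\nu)\qquad\text{as }R\to\infty.
\end{equation}
\end{theorem}

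Every field in $L_2(0,T;L_2+L_3)$, and hence every solution of the kind considered in \cite{SS}, satisfies \eqref{growth} with $\nu=1$. In case (a) of Proposition \ref{examples}, our solutions satisfy it with $\nu$ close to $1$. We do not exclude solutions of faster growth, and we do not claim that $(H_p)$ is necessary.

Several ingredients are borrowed. The control of the pressure through the Neumann problem appears in \cite{GHHS,AGH,GS}. The use of splittings at small times comes from \cite{JS,BSS,AB}. The proof of Theorem \ref{uniqueness}(a) is close to an argument in \cite{Bar}, and that of (b) follows \cite{KS}. The main new steps are the weighted Stokes estimates of Proposition \ref{semigroup}, the pressure estimate of Lemma \ref{pressure}, and the counterexample.

Section 2 contains the linear theory and the proof of Proposition \ref{examples}. Section 3 deals with the pressure and the energy inequality. The four theorems are proved in Sections 4--7. The mild solutions are constructed in the Appendix.

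\section{The Stokes Problem}

Fields on $\Omega$, including gradients, are extended by zero, and $\|f\|_\sigma^2=\int|f|^2\sigma$ for a weight $\sigma$. The unit lattice cubes are denoted by $C_k$, $k\in\mathbb Z^3$. Constants $c$ depend only on the constants in our hypotheses on $\Omega$. Constants $c_T$ may also depend on $T$; they are non-decreasing in $T$ and the same for all $T\le1$.

After a dilation, we may assume that $r_0>16\kappa$. Let $B$ be a ball of radius $r\le4$ that meets $\Omega$, and let $r'=\min\{r,\operatorname{diam}\Omega/3\}$. Join a point of $\Omega\cap B$ to a point of $\Omega$ at distance $r'$ by a curve from Definition \ref{domains}. Its midpoint $x_*$ satisfies $d(x_*)\ge r'/(2\kappa)$. Now join every point of $\Omega\cap B$ to $x_*$, and take the union of the balls $B(z,\min\{d(z),r'\})$ along these curves. This union is a John domain whose constant depends only on $\kappa$. It lies between $\Omega\cap B$ and $\Omega\cap KB$, where $K=K(\kappa)$.

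The known results for John domains \cite{ADM,Bo,HS} now give the following. If $g\in L_2(\Omega)$ vanishes outside $B$ and has zero mean, there is $\psi\in H^1_0(\Omega)$, vanishing outside $KB$, with
\begin{equation}\label{bog}
\dv\psi=g,\qquad\|\nabla\psi\|_2+r^{-1}\|\psi\|_2\le c\|g\|_2.
\end{equation}
Moreover,
\begin{align}
\inf_{\bar\phi\in\R}\|\phi-\bar\phi\|_{\frac{3s}{3-s},\Omega\cap B}&\le c\|\nabla\phi\|_{s,\Omega\cap KB}\qquad(s=\tfrac65,\,2),\label{sp}\\
\inf_{\bar\phi\in\R}\|\phi-\bar\phi\|_{2,\Omega\cap B}&\le c\|d\,\nabla\phi\|_{2,\Omega\cap KB}.\label{ip}
\end{align}
The construction of $x_*$ also shows that $|\Omega\cap B(x,r)|\ge r^3/c$ for $x\in\Omega$ and $r\le\min\{4,\operatorname{diam}\Omega\}$.

Recall that $H^\perp$ consists of the gradients that belong to $L_2(\Omega)$. By \eqref{sp}, their potentials are square integrable on bounded sets. Hence every solenoidal field in $H^1_0$ with bounded support lies in $V$.

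Let $\ell$ be a linear functional on the fields in $H^1_0$ with bounded support. Suppose that it has a finite norm $\|\ell\|_R$ on those supported in $\overline B(R)$, for each $R$, and that it vanishes on the solenoidal ones. Then $\ell=\nabla\pi$ by de Rham's theorem. We normalize $\pi$ to have zero mean in a fixed ball. By \eqref{bog} and a finite chain of unit balls,
\begin{equation}\label{derham}
\|\pi\|_{2,\Omega\cap B(R)}\le C(R,\Omega)\|\ell\|_{R'},\qquad R'=R'(R,\Omega).
\end{equation}

\begin{lemma}\label{neumann}
Suppose that the two conditions of Proposition \ref{examples}{\rm(a)} hold for radii up to $R_0\le\infty$. There is $\alpha\in]0,\frac12]$ with the following property. If $1<\gamma\le1+\alpha$, $f\in L_2$, $\nabla\phi=f-Pf$, $x_0\in\R^3$ and $0<\rho<R_0$, then
$$\int_\rho^{R_0}\|\nabla\phi\|^2_{2,B(x_0,r)}\frac{dr}{r^{1+\gamma}}\le c\int_\rho^{R_0}\|f\|^2_{2,B(x_0,r)}\frac{dr}{r^{1+\gamma}}+\frac c{R_0^\gamma}\|\nabla\phi\|^2_{2,B(x_0,R_0)}.$$
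\end{lemma}

\begin{proof}
Write $B_r=B(x_0,r)$. For $R\le R_0$, let $\mathcal G_R$ be the $L_2$-closure of the gradients of those $\zeta\in W^1_2(\Omega)$ that vanish outside $B_R$. If $\nabla h\in L_2$ is orthogonal to $\mathcal G_R$, we claim that
\begin{equation}\label{decay}
\|\nabla h\|^2_{2,B_r}\le c(r/R)^{1+2\alpha}\|\nabla h\|^2_{2,B_R},\qquad r\le R.
\end{equation}
This is De Giorgi's estimate, and Moser's proof \cite{Mo} applies because $\zeta$ is free on $\partial\Omega$. We recall it.

We may assume that $r/R$ is small and that there is a point $x_1\in\Omega\cap B_r$. We may also assume that $\Omega\not\subset B_R$, since otherwise $\nabla h=0$. Let $B=B(x_1,s)$ with $s\le R/(4K)$. The hypotheses give $\|\zeta\|_6\le c(\|\nabla\zeta\|_2+s^{-1}\|\zeta\|_2)$ for $\zeta$ vanishing outside $B$. By Moser's iteration, non-negative subsolutions satisfy $\sup_{\Omega\cap\frac12B}u\le cs^{-1/2}\|u\|_{6,\Omega\cap B}$. In particular,
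$$\operatorname{osc}_{\Omega\cap\frac12B}h\le cs^{-1/2}\|\nabla h\|_{2,KB}.$$
Suppose next that $0\le h\le1$ in $\Omega\cap2KB$ and that $h\ge\frac12$ on at least half of $\Omega\cap B$. The subsolution $u=\log^+\frac1{2h+\epsilon}$ satisfies $\|\nabla u\|_{2,KB}^2\le cs$ and vanishes on half of $\Omega\cap B$. Hence $u\le c$ in $\Omega\cap\frac12B$, uniformly in $\epsilon>0$. So the oscillation of $h$ decreases by a fixed factor from $2KB$ to $\frac12B$. Iteration and the Caccioppoli inequality give \eqref{decay}.

The projection of $\nabla\phi$ onto $\mathcal G_R$ is a gradient of norm at most $\|f\|_{2,B_R}$. Thus $e(r)=\|\nabla\phi\|^2_{2,B_r}$ satisfies
$$e(\vartheta R)\le c\vartheta^{1+2\alpha}e(R)+c\|f\|^2_{2,B_R},\qquad0<\vartheta<1.$$
Multiply by $\vartheta^{-\gamma}R^{-1-\gamma}$ and integrate over $\rho/\vartheta<R<R_0$. The remaining range $\vartheta R_0<r<R_0$ contributes at most $c(\vartheta R_0)^{-\gamma}e(R_0)$. If $c\vartheta^\alpha\le\frac12$, the term containing $e(R)$ is absorbed.
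\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
(a) Lemma \ref{neumann} with $\rho=1$ and $R_0=\infty$ says that $P$ is bounded for the weights $(1+|x-x_0|)^{-\gamma}$, uniformly in $x_0$. They belong to $L_{p/(p-2)}$ if $3<p<6/(3-\gamma)$.

(b) Let $f\in L_2$ have bounded support, and let $\nabla\phi=f-Pf$. Let $B_k$ be the ball of radius $2$ concentric with $C_k$. The Caccioppoli inequality, \eqref{sp} with $s=\frac65$, and interpolation give
$$\|\nabla\phi\|_{2,C_k}\le\epsilon\|\nabla\phi\|_{2,KB_k}+c\|f\|_{2,B_k}+c(\epsilon)\|\nabla\phi\|_{p',KB_k}.$$
For small $\epsilon$, we iterate this inequality and use the boundedness of $P$ in $L_{p'}$. We find that $P$ is bounded for the $\ell_{p'}$-norm of the sequence $\|f\|_{2,C_k}$. By duality, it is bounded for the $\ell_p$-norm.

We now use the method of Rubio de Francia \cite{GR}. For a finite family $\mathbf f=(f_i)$ in $L_2$, put $\xi_k(\mathbf f)=\sum_i\|f_i\|^2_{2,C_k}$. Khintchine's inequality gives $\|\xi(P\mathbf f)\|_{\ell_{p/2}}\le c\|\xi(\mathbf f)\|_{\ell_{p/2}}$. Let $s=p/(p-2)$ and $0\le u\in\ell_s$. The convex set $\{\xi(\mathbf f):\langle u,\xi(P\mathbf f)\rangle=1\}$ has distance at least $1/(c\|u\|_{\ell_s})$ from the origin of $\ell_{p/2}$. By the Hahn-Banach theorem, there is $u^*\ge0$ such that
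$$\|u^*\|_{\ell_s}\le c\|u\|_{\ell_s},\qquad\langle u,\xi(Pf)\rangle\le\langle u^*,\xi(f)\rangle\quad\text{for all }f\in L_2.$$
Let $(\mathcal Nu)_k$ be the sum of $u_l$ over the cubes adjacent to $C_k$. Let $u^0$ be the indicator of one index $k_0$, and put $u^{n+1}=(u^n)^*+\mathcal Nu^n$. Then $\|u^n\|_{\ell_s}\le c_1^n$. The sequence $u=\sum_n(2c_1)^{-n}u^n$ satisfies
$$u_{k_0}\ge1,\quad\|u\|_{\ell_s}\le2,\quad\mathcal Nu\le2c_1u,\quad\langle u,\xi(Pf)\rangle\le2c_1\langle u,\xi(f)\rangle.$$
A fixed multiple of a mollification of $\sum_ku_k1_{C_k}$ is the required weight for $C_{k_0}$.
\end{proof}

From now on, $\alpha$ is the exponent of Lemma \ref{neumann} for $R_0=4$, and
$$\delta=\min\{\alpha/3,\,1-3/p\},\qquad\gamma=1+3\delta.$$
Let $0<\rho\le1$. We call a bounded positive weight $\sigma$ \emph{$\rho$-admissible} if $|\nabla\sigma|\le c\sigma/\rho$ and $\|Pf\|_\sigma\le c\|f\|_\sigma$ on $L_2$. We need two examples:
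\begin{align}
\sigma&=\omega\,\big(1+\rho^{-1}\min\{|x-x_0|,1\}\big)^{-\gamma},\qquad\omega\in\mathcal W,\ x_0\in\R^3,\label{w1}\\
\sigma&=\big(1+\rho^{-1}\operatorname{dist}(x,E)\big)^{-\gamma},\label{w2}
\end{align}
where $E$ has exactly one point in each $C_k$. To check them, note that Lemma \ref{neumann} gives
$$\int_{B(x_0,2)}\frac{|\nabla\phi|^2}{(1+|x-x_0|/\rho)^\gamma}\le c\int_{B(x_0,4)}\Big(\frac{|f|^2}{(1+|x-x_0|/\rho)^\gamma}+\rho^\gamma|\nabla\phi|^2\Big).$$
For \eqref{w1}, multiply by $\omega(x_0)$ and use $\rho^\gamma\|\nabla\phi\|_\omega^2\le c\rho^\gamma\|f\|^2_\omega\le c\|f\|_\sigma^2$. For \eqref{w2}, sum over $x_0\in E$ and use $\rho^\gamma\|\nabla\phi\|_2^2\le c\|f\|^2_\sigma$.

The field $Py$ need not vanish on $\partial\Omega$, even if $y$ does. The next lemma corrects it in a boundary layer at a small cost.

\begin{lemma}\label{layer}
Let $0<h\le\rho\le1$, and let $\mu>0$ satisfy $|\nabla\mu|\le c\mu/\rho$. Let $y\in H^1_0$ and
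$$M:=\|y-Py\|_\mu+\rho\|\dv y\|_\mu<\infty.$$
Then there is $y_h\in V$ such that
$$\|y_h-Py\|_\mu\le c(h/\rho)^\beta M,\qquad\|\nabla(y_h-y)\|_\mu\le cM/h,$$
where $\beta>0$ does not depend on $y$, $h$ or $\rho$.
\end{lemma}

\begin{proof}
Put $\nabla\phi=y-Py$ and $g=\dv y$. Then
\begin{equation}\label{np}
(\nabla\phi,\nabla\zeta)=-(g,\zeta)\qquad\text{for all }\zeta\in W^1_2(\Omega).
\end{equation}
Let $I(h)=\int_{\{d<h\}}|\nabla\phi|^2\mu$. For a ball $B$ of radius $h$, the Caccioppoli inequality for \eqref{np} and inequality \eqref{ip} yield
$$\|\nabla\phi\|^2_{2,B}\le ch^{-2}\|d\,\nabla\phi\|^2_{2,2KB}+ch^2\|g\|^2_{2,2B}.$$
Cover $\{d<h\}$ by such balls with bounded overlap. With $K'=2K+2$, we get
$$I(h)\le c_1h^{-2}\int_{\{d<K'h\}}d^2|\nabla\phi|^2\mu+c(h/\rho)^2M^2.$$
Split the integral at $d=\epsilon h$, where $\epsilon<1$ and $c_1\epsilon^2\le\frac12$. Since $I(\epsilon h)\le I(h)$,
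$$I(\epsilon h)\le c\big(I(K'h)-I(\epsilon h)\big)+c(h/\rho)^2M^2.$$
Therefore $I(\epsilon h)\le\frac c{c+1}I(K'h)+(h/\rho)^2M^2$. Since $I\le M^2$, iteration gives
\begin{equation}\label{thin}
I(3h)\le c(h/\rho)^{2\beta}M^2
\end{equation}
for some $\beta\in]0,1[$.

Take a partition of unity $\chi_j$ on $\R^3$, subordinate to balls $B_j$ of radius $h$ with bounded overlap, such that $|\nabla\chi_j|\le c/h$. By \eqref{np}, the function $g_j=\chi_jg+\nabla\chi_j\cdot\nabla\phi$ has zero mean. If $2B_j\subset\Omega$, let $\psi_j=\chi_j\nabla\phi$. Otherwise, let $\psi_j$ be given by \eqref{bog} for $g_j$. In both cases, $\psi_j\in H^1_0$, $\dv\psi_j=g_j$, and
$$\|\nabla\psi_j\|_2\le c\big(\|g\|_{2,2B_j}+h^{-1}\|\nabla\phi\|_{2,2B_j}\big).$$
In the first case, this is the interior estimate for $\Delta\phi=g$. So $y_h=y-\sum_j\psi_j$ belongs to $H^1_0$ and satisfies the second bound of the lemma.

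Next, $y_h-Py=\sum_j(\chi_j\nabla\phi-\psi_j)$. By \eqref{np}, each term is orthogonal to all gradients in $L_2$. Hence $y_h\in H$. A term can be non-zero only if $\Omega\cap B_j\subset\{d<3h\}$, and its $L_2$-norm is at most $c(\|\nabla\phi\|_{2,B_j}+h\|g\|_{2,B_j})$. The first bound now follows from \eqref{thin}.
\end{proof}

For a matrix field $F\in L_2$, define $G(t)F=S(t)\dv F$ by the identity $(G(t)F,y)=-(F,\nabla S(t)y)$. We write $S^{(j)}$ and $G^{(j)}$ for the time derivatives, and $G^{(-1)}(t)=\int_0^tG$.

\begin{pro}\label{semigroup}
Let $\sigma$ be $\rho$-admissible and $0<t\le\max\{1,T\}\rho^2$. Then
\begin{align*}
\|S^{(j)}(t)f\|_\sigma+\sqrt t\,\|\nabla S^{(j)}(t)f\|_\sigma&\le c_Tt^{-j}\|f\|_\sigma,&j&=0,1,2,\\
\|G^{(j)}(t)F\|_\sigma+\sqrt t\,\|\nabla G^{(j)}(t)F\|_\sigma&\le c_Tt^{-j-1/2}\|F\|_\sigma,&j&=-1,0,1,2.
\end{align*}
\end{pro}

\begin{proof}
Let $|\arg\lambda|\le3\pi/4$ and $\rho|\lambda|^{1/2}\ge L\ge1$. Let the complex field $u\in V$ solve
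$$\lambda(u,z)+(\nabla u,\nabla z)=(f,z)-(F,\nabla z),\qquad z\in V.$$
Put $N=|\lambda|^{1/2}\|u\|_\sigma+\|\nabla u\|_\sigma$. We apply Lemma \ref{layer} with $y=\sigma u$, $\mu=1/\sigma$ and $h=\rho/\sqrt L$. By duality, $P$ is bounded for the weight $1/\sigma$. Since $\dv y=u\cdot\nabla\sigma$, we have $M\le c\|u\|_\sigma$. Thus
$$L^{\beta/2}\|y_h-Py\|_{1/\sigma}+\|y_h\|_{1/\sigma}+h\|\nabla y_h-\sigma\nabla u\|_{1/\sigma}\le c\|u\|_\sigma.$$
Take $z=y_h$, and note that $(u,Py)=\|u\|^2_\sigma$ and $h|\lambda|^{1/2}\ge\sqrt L$. We obtain
\begin{align*}
N^2&\le c\,\big|\lambda\|u\|_\sigma^2+\|\nabla u\|_\sigma^2\big|\\
&\le c(L^{-\beta/2}+L^{-1/2})N^2+c\big(|\lambda|^{-1/2}\|f\|_\sigma+\|F\|_\sigma\big)N.
\end{align*}
For a fixed large $L$, this gives $N\le c(|\lambda|^{-1/2}\|f\|_\sigma+\|F\|_\sigma)$. It remains to integrate $\lambda^je^{\lambda t}u$ over the boundary of the set
$$\{|\arg\lambda|<3\pi/4,\ |\lambda|>L^2\max\{1,T\}/t\}.\qedhere$$
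\end{proof}

For any $\rho>0$, let $[f]_\rho$ be the supremum of $\|f\|_\sigma$ over all weights \eqref{w1}. Let $X$ be the Banach space with the norm $[f]_1$. It contains $L_2+L_p$. The operators $P$, $S(t)$ and $G(t)$ extend to $X$ with the same bounds, because $f1_{B(R)}\to f$ in each space $L_2(\omega\,dx)$. Put
$$m_a(t)=\sup_{0<\rho\le\sqrt t}\rho^{-1/2}[a]_\rho.$$
Split the integral $\|a\|_\sigma^2$ at $|x-x_0|=1$, and use H\"older's inequality and $\gamma>1+2\delta$. This gives
\begin{equation}\label{m1}
m_a(t)\le ct^{\delta/2}\Big(\sup_{x_0}\|a\|_{\frac3{1-\delta},B(x_0,1)}+[a]_1\Big)\le ct^{\delta/2}\|a\|_p.
\end{equation}
In the same way, $m_a(t)\le c\|a\|_3$. By density, $m_a(t)\to0$ as $t\downarrow0$ for every $a\in L_3$.

In the Appendix, we fix numbers $\varepsilon_T>0$, which are non-increasing in $T$ and the same for all $T\le1$.

\begin{definition}\label{small}
A field $a\in X$ is $T$-small if $m_a(T)\le\varepsilon_T$ and $m_a(t)=O(t^{\delta/2})$ as $t\downarrow0$.
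\end{definition}

By \eqref{m1}, there are numbers $\eta_T>0$, with $\eta_T\to\infty$ as $T\to0$, such that
\begin{equation}\label{eta}
\|a\|_p\le\eta_T\quad\Longrightarrow\quad m_a(t)\le\varepsilon_T(t/T)^{\delta/2}.
\end{equation}
Let $\mathcal E_T=C([0,T];H)\cap L_2(0,T;V)$. The next statement is proved in the Appendix.

\begin{pro}\label{background}
For $T$-small $a$, the Picard iterations for \eqref{mild} converge on $]0,T]$ to a field $U=U_a$ with the following properties. Here $0<t_1<T$ and $R>0$ are arbitrary.

{\rm(i)} $PU=U$, $\chi U(t)\in H^1_0$ for $\chi\in C_0^\infty(\R^3)$, and
$$[U(t)]_{\sqrt t}+\sqrt t\,[\nabla U(t)]_{\sqrt t}+t[\partial_tU(t)]_{\sqrt t}\le c_Tt^{1/4}m_a(t).$$
As $t\downarrow0$, $U(t)\to Pa$ in $L_2(B(R))$. The field $U$ solves \eqref{system} with a pressure $\Pi$ that is bounded in $L_\infty(t_1,T;L_2(\Omega\cap B(R)))$ independently of $a$.

{\rm(ii)} $\big\||U(t)||y|\big\|_2^2\le\frac18\|\nabla y\|_2^2+c_Tt^{-1}m_a(t)^2\|y\|_2^2$ for $y\in H^1_0$.

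{\rm(iii)} If $a'$ is $T$-small and $P(a-a')\in L_2$, then $D=U_a-U_{a'}\in\mathcal E_T$, $D(0)=P(a-a')$, and
$$\tfrac d{dt}(D,y)+(\nabla D,\nabla y)=(U_a\otimes U_a-U_{a'}\otimes U_{a'},\nabla y),\qquad y\in V.$$

{\rm(iv)} If $\|a^{(m)}\|_p\le\eta_T$ and $a^{(m)}\rightharpoonup a$ in $L_p$, then $U_{a^{(m)}}\to U_a$ in $C([t_1,T];L_4(B(R)))$.

{\rm(v)} For small $\tau>0$, the field $a'=U(t_1)$ is $\tau$-small and $U(t_1+\cdot)=U_{a'}$ on $]0,\tau]$.
\end{pro}

By (iii), a weak solution satisfies Definition \ref{weak} for \emph{every} $T$-small $a$ with $v_0-Pa\in L_2$. We shall use this without comment.

\section{Pressure and Energy Inequality}

Coercive estimates for $\nabla^2v$ are not available near a rough boundary. We estimate $\partial_tw$ in $H^{-1}=(H^1_0)^*$ by duality instead.

Let $e_{jk}(z)$ be the largest $L_2$-norm of $z$ over the dyadic subcubes of $C_k$ with side $2^{-j}$. Put
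$$\|z\|_Z=\sum_{j\ge0}2^{j(1/2+\delta)}\Big(\sum_ke_{jk}(z)^2\Big)^{1/2}.$$
Since $e_{jk}(z)\le2^{-j}\|z\|_{6,C_k}$, we have $\|z\|_2\le\|z\|_Z\le c\|z\|_{H^1}$. We claim that
\begin{equation}\label{tri}
\int|u||g||z|\le c\|z\|_Z\Big(\sum_k\|u\|_{2,C_k}^{2\delta}\|u\|^{2-2\delta}_{H^1(C_k)}\|g\|^2_{2,C_k}\Big)^{1/2}.
\end{equation}
Indeed, write $u=\sum_{j\ge0}u_j$ on $C_k$, where $u_0$ is the mean value and the other $u_j$ are the differences of consecutive dyadic averages. By the Poincar\'e inequality,
$$\|u_j\|_{2,C_k}\le c2^{-j(1-\delta)}\|u\|^\delta_{2,C_k}\|u\|^{1-\delta}_{H^1(C_k)}.$$
Since $u_j$ is constant on dyadic cubes of side $2^{-j}$, we also have $\||u_j||z|\|_{2,C_k}\le2^{3j/2}\|u_j\|_{2,C_k}e_{jk}(z)$. Summing over $k$ by the Cauchy-Schwarz inequality, and then over $j$, we get \eqref{tri}.

\begin{lemma}\label{dual}
There is $\theta>0$ such that $\|S'(\tau)\psi\|_Z\le c\tau^{\theta-1}\|\psi\|_{H^1}$ for all $\psi\in H^1_0$ and $\tau>0$. Consequently, $\|P\psi\|_Z\le c\|\psi\|_{H^1}$.
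\end{lemma}

\begin{proof}
Let $\|\psi\|_{H^1}=1$ and $z=\tau S'(\tau)\psi$. For $\tau\ge1$, it suffices to note that $\|z\|_{H^1}\le c$. Let $\tau<1$. Apply Lemma \ref{layer} with $\mu=\rho=1$ and $h=\tau^{1/4}$. The spectral theorem gives
$$\|z\|_2\le\|P\psi-\psi_h\|_2+\sqrt\tau\,\|\nabla\psi_h\|_2\le c\tau^{\beta/4}.$$

Now fix $j$. Let $E$ consist of the centres of cubes realizing $e_{jk}(z)$, and let $\sigma$ be the weight \eqref{w2} with $\rho=\max\{2^{-j},\sqrt\tau\}$. Since $\gamma<2$, the function $\operatorname{dist}(\cdot,E)^{-\gamma}$ is bounded in $L_{3/2}(C_k)$ uniformly in $k$. By Proposition \ref{semigroup},
$$\|z\|_\sigma^2+\tau\|\nabla z\|_\sigma^2\le c\|\psi\|_\sigma^2\le c\rho^\gamma\sum_k\|\psi\|^2_{6,C_k}\le c\rho^\gamma.$$
If $\rho=2^{-j}$, this gives $\sum_ke_{jk}^2\le c2^{-j\gamma}$. Otherwise, H\"older's inequality and the Sobolev inequality on the balls of radius $\rho=\sqrt\tau$ centred on $E$ give $\sum_ke_{jk}^2\le c(2^{-j}/\rho)^2\rho^\gamma\le c2^{-j\gamma}$. Therefore
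$$\Big(\sum_ke_{jk}(z)^2\Big)^{1/2}\le c\min\{\tau^{\beta/4},2^{-j\gamma/2}\}.$$
Since $\gamma/2>1/2+\delta$, summation over $j$ yields $\|z\|_Z\le c\tau^\theta$. The last claim follows from $P\psi=S(1)\psi-\int_0^1S'(\tau)\psi\,d\tau$.
\end{proof}

\begin{lemma}\label{pressure}
Let $w\in L_2(t_0,T;V)$ be weakly continuous on $[t_0,T]$ with values in $H$, and let
$$\tfrac d{dt}(w,y)+(\nabla w,\nabla y)=(g,y),\qquad y\in V.$$
Assume that $\int|g(t)||z|\le N(t)\|z\|_Z$ for all $z$, where $N\in L_s(t_0,T)$ and $1<s\le2$. Then, for $t_0<t_1<T$, both $\partial_tw$ and $\ell=g+\Delta w-\partial_tw$ belong to $L_s(t_1,T;H^{-1})$. Their norms are at most
$$C(t_0,t_1,T)\big(\|w(t_0)\|_2+\|w\|_{L_2(t_0,T;V)}+\|N\|_{L_s}\big).$$
For almost all $t$, the functional $\ell(t)$ vanishes on $V$. Hence $\ell=\nabla\pi$, where $\pi$ satisfies \eqref{derham}.
\end{lemma}

\begin{proof}
Let $\psi\in H^1_0$, not necessarily solenoidal. Test the equation at time $\tau$ with $S(t+\epsilon-\tau)\psi$, and let $\epsilon\to0$. This gives
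$$(w(t),\psi)=(w(t_0),S(t-t_0)\psi)+\int_{t_0}^t(g(\tau),S(t-\tau)\psi)\,d\tau.$$
By Lemma \ref{dual}, $S(\cdot)\psi$ is absolutely continuous on $[0,T]$ in the norm of $Z$. Hence $(w,\psi)$ is absolutely continuous on $[t_1,T]$, and
$$\Big|\frac d{dt}(w,\psi)\Big|\le c\|\psi\|_{H^1}\Big(\frac{\|w(t_0)\|_2}{t-t_0}+N(t)+\int_{t_0}^t(t-\tau)^{\theta-1}N(\tau)\,d\tau\Big).$$
The expression in brackets does not depend on $\psi$, and it belongs to $L_s(t_1,T)$ by Young's inequality. The claims follow.
\end{proof}

Let $v=U+w$ be a weak solution. Then $g=-w\cdot\nabla w-U\cdot\nabla w-w\cdot\nabla U$. By \eqref{tri}, we may take
$$N=c\|w\|_2^\delta\|w\|_{H^1}^{2-\delta}+c\|w\|_{H^1}\sup_k\|U\|_{H^1(C_k)},\qquad s=\frac2{2-\delta},$$
with any $t_0>0$. The pressure $q$ equals $\Pi+\pi$ up to a function of time, which does not affect \eqref{lei}. From now on, we normalize it so that $q=\Pi+\pi$.

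\begin{pro}\label{energy}
For every weak solution and all $t\in[0,T]$,
\begin{align}
\|w(t)\|_2^2+2\int_0^t\|\nabla w\|_2^2&\le\|w(0)\|_2^2+2\int_0^t(U\otimes w,\nabla w),\label{ei}\\
\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2&\le\|w(0)\|_2^2\exp\Big(c_T\int_0^tm_a(\tau)^2\frac{d\tau}\tau\Big).\label{apriori}
\end{align}
\end{pro}

\begin{proof}
Test the equation for $v$ with $2\varphi U$ and the equation for $U$ with $2\varphi w$. This is allowed by Proposition \ref{background}(i). Subtracting both identities from \eqref{lei}, we get
\begin{align*}
2\int_{Q_T}\varphi|\nabla w|^2\le\int_{Q_T}\Big(&|w|^2(\partial_t\varphi+\Delta\varphi)+2\varphi\,U\otimes w:\nabla w\\
&+\big(|w|^2v+2(U\cdot w)w+2\pi w\big)\cdot\nabla\varphi\Big).
\end{align*}
Take $\varphi=\vartheta(t)\chi_R(x)$, where $\chi_R=\chi(\cdot/R)$ is a cut-off function equal to one on $B(R)$, and let $R\to\infty$. The functions $|w|^2$, $|w|^3$ and $|U||w|^2$ are integrable over $Q_T$. So only the pressure term needs attention.

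Apply Lemma \ref{layer} to $y=\chi_Rw$ with $\mu=h=\rho=1$. Since $y-Py=(I-P)((\chi_R-1)w)$, we obtain $y_1\in V$ with $\|y-y_1\|_{H^1}\le c\|w\|_{2,\{|x|>R\}}$. Hence
$$\Big|\int\pi\,w\cdot\nabla\chi_R\Big|=|\ell(y-y_1)|\le c\|\ell\|_{H^{-1}}\|w\|_{2,\{|x|>R\}}.$$
The pressure term tends to zero by dominated convergence. Thus
$$\tfrac d{dt}\|w\|_2^2+2\|\nabla w\|_2^2\le2(U\otimes w,\nabla w)$$
in the sense of distributions on $]0,T[$. Conditions (i) and (ii) of Definition \ref{weak} now give \eqref{ei}. Inequality \eqref{apriori} follows from Proposition \ref{background}(ii) and Gronwall's lemma.
\end{proof}

\section{Existence}

We begin with a compactness statement.

\begin{pro}\label{compact}
Let $v^{(m)}$ be weak solutions in $Q_T$ with data $P(a^{(m)}+b^{(m)})$. Assume that $\|a^{(m)}\|_p\le\eta_T$, $a^{(m)}\rightharpoonup a$ in $L_p$, and $b^{(m)}\rightharpoonup b$ in $L_2$. Then a subsequence converges in $L_{3,\rm loc}(\overline\Omega\times]0,T])$ to a field $v=U_a+w$. This field satisfies {\rm(i)}, {\rm(iii)} and {\rm(iv)} of Definition \ref{weak} with $w(0)=Pb$, and
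\begin{equation}\label{limit}
\|w(t)\|_2\le e^{c_T(t/T)^\delta}\limsup_{m\to\infty}\|Pb^{(m)}\|_2.
\end{equation}
\end{pro}

\begin{proof}
Let $U^{(m)}=U_{a^{(m)}}$ and $w^{(m)}=v^{(m)}-U^{(m)}$. By \eqref{eta} and \eqref{apriori}, the fields $w^{(m)}$ are bounded in the energy class. By Proposition \ref{background}(ii), the tensors $v^{(m)}\otimes v^{(m)}-U^{(m)}\otimes U^{(m)}$ are bounded in $L_{4/3}(0,T;L_2)$. So $\partial_tw^{(m)}$ is bounded in $L_{4/3}(0,T;V^*)$.

Along a subsequence, $w^{(m)}\rightharpoonup w$ in $L_2(0,T;V)$, and $w^{(m)}(t)\rightharpoonup w(t)$ in $H$ uniformly in $t$. This gives (i) and \eqref{limit}. By Rellich's theorem and interpolation, $w^{(m)}\to w$ in $L_3(B(R)\times]0,T[)$ and in $L_l(0,T;L_2(B(R)))$ for all finite $l$. Together with Proposition \ref{background}(iv), this gives (iii).

By Lemma \ref{pressure} and Proposition \ref{background}(i), the pressures are bounded in $L_s(t_1,T;L_2(\Omega\cap B(R)))$, where $s>1$. We may assume that they converge weakly in these spaces. The right-hand side of \eqref{lei} then converges, and the left-hand side is lower semicontinuous. This proves (iv).
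\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Assume first that $v_0\in H$, and take $a=0$. Following Leray, we solve
$$\tfrac d{dt}(u,y)+(\nabla u,\nabla y)=-((u)_\varrho\cdot\nabla u,y)\quad(y\in V),\qquad u(0)=v_0,$$
where $(u)_\varrho$ is a mollification of $u$ in $\R^3$. This drift is solenoidal, and $\|(u)_\varrho\|_\infty\le C(\varrho)\|u\|_2$. So the contraction principle and the energy identity give a solution that belongs to $\mathcal E_T$ for all $T$.

Lemma \ref{pressure} with $s=2$ allows us to test the equation with $\varphi u$. We get \eqref{lei} with equality and with the cubic term $|u|^2(u)_\varrho\cdot\nabla\varphi$. By \eqref{tri}, the same lemma with $s=2/(2-\delta)$ gives bounds that do not depend on $\varrho$. We let $\varrho\to0$ exactly as in the proof of Proposition \ref{compact}. The limit satisfies $\|v(t)\|_2\le\|v_0\|_2$, which implies (ii). So it is a global weak solution.

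Now let $f\in L_2+L_p$. Let $v^{(m)}$ be a global weak solution with datum $P(f1_{B(m)})\in H$. Given $T$, write $f=a+b$ with $\|a\|_p\le\eta_T$ and $b\in L_2$. Apply Proposition \ref{compact} with $a^{(m)}=a1_{B(m)}$ and $b^{(m)}=b1_{B(m)}$. By \eqref{limit}, $\limsup_{t\downarrow0}\|w(t)\|_2\le\|w(0)\|_2$. Together with weak continuity, this gives (ii). A diagonal argument over $T=1,2,\dots$ completes the proof.

Finally, $P$ is continuous from $L_r$ to $X$ for $2\le r\le p$. Hence $Pv_0=v_0$ on $J_r$.
\end{proof}

\section{Weak Convergence of Initial Data}

In this section, we prove Theorem \ref{convergence}. Suppose that $|\{|f^{(m)}|>N\}|\le M^rN^{-r}$ for all $m$ and $N$. Then
$$\big\|f^{(m)}1_{\{|f^{(m)}|\le N\}}\big\|_p^p\le CM^rN^{p-r},\qquad\big\|f^{(m)}1_{\{|f^{(m)}|>N\}}\big\|_2^2\le CM^rN^{2-r}.$$
For $T=2^j$, $j\in\mathbb Z$, define $N_T$ by $CM^rN_T^{p-r}=\eta_T^p$. We obtain splittings $f^{(m)}=a_T^{(m)}+b_T^{(m)}$ with
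$$\|a_T^{(m)}\|_p\le\eta_T,\qquad\|b_T^{(m)}\|_2\le\beta_T:=(CM^rN_T^{2-r})^{1/2}.$$
Since $r>2$ and $\eta_T\to\infty$, we have $\beta_T\to0$ as $T\to0$.

Choose a subsequence along which, for every $j$, $a^{(m)}_T\rightharpoonup a_T$, $b^{(m)}_T\rightharpoonup b_T$, and the conclusion of Proposition \ref{compact} holds. Then $f=a_T+b_T$, and the limit $v$ equals $U_{a_T}+w_T$ in $Q_T$. It remains to check condition (ii) for $w_T$.

Let $\tau<T$ be dyadic and $\tau\le1$. On $[0,\tau]$, we have
$$w_T=w_\tau+(U_{a_\tau}-U_{a_T}).$$
Since $a_\tau-a_T=b_T-b_\tau\in L_2$, the term in brackets belongs to $\mathcal E_\tau$ by Proposition \ref{background}(iii). Hence, by \eqref{limit},
$$\limsup_{t\downarrow0}\|w_T(t)-w_T(0)\|_2\le2\sup_{t\le\tau}\|w_\tau(t)\|_2\le c\beta_\tau.$$
Letting $\tau\to0$, we complete the proof. \qed

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
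(a) Let $0<\epsilon\le\varepsilon_1$, and choose $T_0\le1$ with $m_f(T_0)\le\epsilon$. For $N\ge1$, put $a_N=f1_{\{|f|\le N\}}$. By \eqref{m1}, with constants $C$ depending on $f$,
$$m_{a_N}(t)\le\min\{\epsilon,CNt^{\delta/2}\}\quad(t\le T_0),\qquad\|f-a_N\|_2^2\le C/N.$$
So every $a_N$ is $T_0$-small. Splitting the integral at $t=N^{-2/\delta}$, we find
$$\int_0^{T_0}m_{a_N}(t)^2\frac{dt}t\le C+\frac{2\epsilon^2}\delta\log N.$$
By \eqref{apriori}, $\|v(t)-U_{a_N}(t)\|_2^2\le CN^{-1+c\epsilon^2}$ for $t\le\min\{T,T_0\}$. The same bound holds for $\widetilde v$. Fix $\epsilon$ with $c\epsilon^2<1$, and let $N\to\infty$.

(b) Write $v=U+w$ and $\widetilde v=U+\widetilde w$ with the same $U$. Since $\|w\otimes v\|_2\le\|w\|_6\|v\|_3$, the tensor
$$v\otimes v-U\otimes U=w\otimes v+U\otimes w$$
belongs to $L_2(Q_T)$. Hence $\partial_tw\in L_2(0,T;V^*)$ and $w\in\mathcal E_T$. Moreover, $(w\otimes v,\nabla w)=0$ for almost all $t$, as one sees by approximating $w$ in $H^1$. So $w$ satisfies \eqref{ei} with equality.

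Let $t_0$ be the largest time such that $w=\widetilde w$ on $[0,t_0]$. It exists by weak continuity, and it is positive by (a). Suppose that $t_0<T$. Subtract the equality on $[0,t_0]$ from inequality \eqref{ei} for $\widetilde w$. We find that $\limsup_{t\downarrow t_0}\|\widetilde w(t)\|_2\le\|\widetilde w(t_0)\|_2$. Thus both $w$ and $\widetilde w$ are strongly continuous from the right at $t_0$.

By weak continuity, $v(t_0)\in L_3$, and we know that $Pv(t_0)=v(t_0)$. By Proposition \ref{background}(v), the fields $v(t_0+\cdot)$ and $\widetilde v(t_0+\cdot)$ are weak solutions with this datum on a short interval. By (a), they coincide near zero. This contradicts the choice of $t_0$.
\end{proof}

\section{A Counterexample}

Here we prove Theorem \ref{counter}. The domain is a chain of hydraulic presses. In each of them, wall friction in many long pipes creates a pressure drop, which acts on one narrow neck.

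\emph{The domain.} Let $D$ be the disc of radius $\frac14$ about the origin in the plane of $x'=(x_1,x_2)$. For an integer $n\ge10$, let $\Omega_n$ be the union of the following sets:
\begin{itemize}
\item two lower chambers $\{1<\pm x_1<n+3,\ |x_2|<n+1,\ -1<x_3<n+1\}$;
\item the neck $\{|x_1|\le1,\ x_2^2+x_3^2<\frac1{16}\}$;
\item two bundles of pipes $\big(D+(\pm(i+2),j)\big)\times[n+1,n^2]$, $1\le i,j\le n$;
\item the upper chamber $\{|x_1|<n+3,\ |x_2|<n+1,\ n^2<x_3<n^2+n+1\}$.
\end{itemize}
Put $n_1=10$, $n_{k+1}=n_k^8$, $z_1=1$, and $z_{k+1}=z_k+n_k^2+n_k+3$. Then $z_k\le Cn_k^{1/4}$. The sets $\Omega_{n_k}+z_ke_3$ are separated by gaps of height one. We bridge each gap by a pipe with cross-section $D+(-3,0)$. Finally, we round all edges and corners in a fixed way, within distance $\frac1{100}$ of them. The resulting domain $\Omega$ is uniformly $C^\infty$.

Below, $n=n_k$, and coordinates in the $k$th block are measured from $z_ke_3$.

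\emph{The datum.} Let $\chi(x_3)$ be smooth, supported in $]n+2,n^2-1[$, and equal to one on $[n+3,n^2-2]$, with derivatives bounded independently of $n$. For a smooth radial function $\zeta$ on $\overline D$ that has zero mean and vanishes on $\partial D$, put
$$\mathcal R\zeta=\Big(-\chi'(x_3)\,x'\int_0^1\zeta(\lambda x')\lambda\,d\lambda,\ \ \chi(x_3)\zeta(x')\Big).$$
This field is smooth and solenoidal, and it vanishes on $\partial D\times\R$. Let $\mathcal R_k^\pm\zeta$ be the sum of its translates to the pipes of the corresponding bundle in the $k$th block.

Fix a radial $b\in C_0^\infty(D)$ with zero mean that is not orthogonal to the first eigenfunction of the Dirichlet Laplacian $\Delta_D$. For any $\epsilon>0$, let
$$v_0=\epsilon\sum_k2^{-k}n_k^{-4/3}\,\mathcal R_k^+b.$$
Each term belongs to $C^\infty_{0,0}(\Omega)$, and a bundle has volume at most $n^4$. So $v_0\in J_3$ and $\|v_0\|_3\le C\epsilon$.

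\emph{The test fields.} Suppose that $v$ satisfies \eqref{vw} and \eqref{growth}. We may assume that $1\le\nu<7/6$. The function $s\mapsto(b,e^{s\Delta_D}1)$ is analytic for $s>0$, and it is non-zero for large $s$. Hence there is $g\in C_0^\infty(]0,T[)$ such that
$$\xi(\cdot,t)=\int_t^Tg(s)\,e^{(s-t)\Delta_D}1\,ds$$
satisfies $I:=\int_Db\,\xi(\cdot,0)\ne0$. The function $\xi$ is radial and smooth on $\overline D\times[0,T]$. It vanishes on $\partial D$ and near $t=T$, and $\partial_t\xi+\Delta\xi=-g(t)$. Put $\Phi(t)=\int_D\xi(\cdot,t)$.

Let $\Gamma_{ij}$ be the closed polygon with the consecutive vertices
\begin{gather*}
(2,0,0),\quad(i+2,j,n),\quad(i+2,j,n^2+i),\\
(-i-2,j,n^2+i),\quad(-i-2,j,n),\quad(-2,0,0).
\end{gather*}
Mollify the unit current along $\Gamma_{ij}$ with a radial kernel of radius $\frac18$. Let $W\in C^\infty_{0,0}(\Omega)$ be the average of these $n^2$ fields. In each pipe, $W=\pm n^{-2}\eta\,e_3$, where $\eta\in C_0^\infty(D)$ is radial and has integral one. Define
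$$\Psi=\Phi W+n^{-2}(\mathcal R_k^+-\mathcal R_k^-)(\xi-\Phi\eta).$$
This is an admissible test field in \eqref{vw}.

Divide the block into a lower part $\{x_3<n+3\}$, an upper part $\{x_3>n^2-2\}$, and the middle part between them. A unit ball centred at $x$ meets at most $Cn^2(1+|x|)^{-2}$ polygons if $x$ is in the lower part, and at most $C$ polygons otherwise. Hence
$$|\Psi|+|\partial_t\Psi|+|\nabla\Psi|+|\Delta\Psi|\le\begin{cases}C(1+|x|)^{-2}&\text{in the lower part},\\Cn^{-2}&\text{elsewhere}.\end{cases}$$
In the middle part, $\Psi=\pm n^{-2}\xi e_3$, and so $\partial_t\Psi+\Delta\Psi=\mp n^{-2}g(t)e_3$.

\emph{The contradiction.} We estimate the left-hand side of \eqref{vw} by means of \eqref{growth}. Summing over dyadic shells, we see that the lower part contributes at most
$$C\sum_{1\le2^l\le Cn}\big(2^{-l/2}(z_k+2^l)^{\nu/2}+2^{-2l}(z_k+2^l)^\nu\big)\le Cn^{1/2}.$$
The quadratic term in the other two parts is at most $Cn^{-2}n^{2\nu}\le Cn^{1/3}$. The upper part has volume at most $Cn^3$, so the linear term there is at most $Cn^{-2}n^{3/2}n^\nu=Cn^{\nu-1/2}$.

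It remains to treat the linear term in the middle part. A cross-section of either bundle, together with a cross-section of the neck, cuts off a bounded part of $\Omega$. So the flux of $v$ through each bundle equals, up to sign, its flux $\mathcal F(t)$ through the neck. The pipes have length less than $n^2$. Therefore this term is at most
$$C\int_0^T|\mathcal F|\,dt\le C\int_0^T\|v\|_{2,\rm neck}\,dt\le Cz_k^{\nu/2}\le Cn^{1/2}.$$

Thus the left-hand side of \eqref{vw} is $O(n_k^{\nu-1/2})$. On the other hand,
$$\int_\Omega v_0\cdot\Psi(\cdot,0)=\epsilon2^{-k}n_k^{-4/3}\big(In_k^2+O(n_k)\big)=\epsilon2^{-k}n_k^{2/3}(I+o(1)).$$
Since $\nu-\frac12<\frac23$ and $n_k=10^{8^{k-1}}$, this is impossible for large $k$. \qed

\section{Appendix}

We prove Proposition \ref{background} by Kato's method \cite{Ka}, and then justify Remark \ref{compare}. Let $Y=\{u:|u|^2\in X\}$, and put
$$k_U(t)=t^{1/8}\big[|U(t)|^2\big]^{1/2}_{\sqrt t},\qquad\mathcal B(U,W)(t)=\int_0^tG(t-s)(U\otimes W)(s)\,ds.$$
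If $u\in H^1_{\rm loc}(\R^3)$ vanishes outside $\Omega$ and $\rho\le\sqrt T$, then
\begin{equation}\label{lad}
\big[|u|^2\big]_\rho^{1/2}\le c_T[u]_\rho^{1/4}\big([\nabla u]_\rho+\rho^{-1}[u]_\rho\big)^{3/4}.
\end{equation}
To see this, apply the multiplicative inequality on cubes $C$ of side $\rho$. On each of them, a weight \eqref{w1} is comparable to a constant $\sigma_C$. Also, $\|f\|_{2,C}\le c_T[f]_\rho$, because $\sup_{\mathcal W}\omega\ge1$ on $\Omega$. In the sum $\sum_C\sigma_C\|u\|^4_{4,C}$, estimate one factor $\|u\|^2_{4,C}$ by its supremum, and apply H\"older's inequality to the rest.

For $s<t$, we have $[F]_{\sqrt t}\le(t/s)^{\gamma/4}[F]_{\sqrt s}$. So Proposition \ref{semigroup} and \eqref{lad} give $k_{Sa}\le c_Tm_a$ and
\begin{multline}\label{bil}
k_{\mathcal B(U,W)}(t)+t^{-1/4}[\mathcal B(U,W)(t)]_{\sqrt t}\\
\le c_T\int_0^1(1-\lambda)^{-\frac78}\lambda^{-\frac{1+\gamma}4}(k_Uk_W)(\lambda t)\,d\lambda\le c_T\sup_{s\le t}k_U(s)k_W(s).
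\end{multline}
Substituting $s=\lambda t$ in the definition of $\mathcal B$ and differentiating, we find
$$t\partial_t\mathcal B(U,W)=\mathcal B(t\partial_tU,W)+\mathcal B(U,t\partial_tW)+\widetilde{\mathcal B}(U,W).$$
Here $\widetilde{\mathcal B}$ has the kernel $G(\tau)+\tau G'(\tau)$, so it also satisfies \eqref{bil}.

Let $a\ne0$. It follows that $\mathcal B$ is bounded on the space of $U\in C^1(]0,T];Y)$ with the norm
$$\sup_{t\le T}\frac{k_U(t)+k_{t\partial_tU}(t)}{m_a(t)}.$$
Its bound is $c_Tm_a(T)$, and the norm of $Sa$ is at most $c_T$. If $\varepsilon_T$ is small, the iterations converge in this space, and
\begin{equation}\label{k}
k_U+k_{t\partial_tU}\le c_Tm_a.
\end{equation}
By \eqref{bil}, there is a number $\varepsilon_T'>0$ such that \eqref{mild} has at most one solution in $C(]0,T];Y)$ with $k_U\le\varepsilon'_T$. We take $\varepsilon_T$ so small that our solution satisfies this bound.

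(i) The estimates for $U$ and $\partial_tU$ follow from \eqref{bil} and \eqref{k}. For the gradient, let $F=U\otimes U$ and write
$$\int_{t/2}^tG(t-s)F(s)\,ds=G^{(-1)}(t/2)F(t/2)+\int_{t/2}^tG^{(-1)}(t-s)\,\partial_sF(s)\,ds.$$
Proposition \ref{semigroup} applies to these terms and to the integral over $]0,t/2[$, since
$$[F(s)]_{\sqrt t}+s[\partial_sF(s)]_{\sqrt t}\le c_T(t/s)^{\gamma/4}s^{-1/4}m_a(t)^2.$$
As $t\downarrow0$, we have $[\mathcal B(U,U)(t)]_1\le ct^{(1-\gamma)/4}m_a(t)^2=O(t^{\delta/4})$. Also, $S(t)a\to Pa$ in each $L_2(\omega\,dx)$ by density.

Now replace $a$ and $F$ on the right-hand side of \eqref{mild} with $a1_{B(R)}$ and $F1_{B(R)}$, and let $R\to\infty$. This shows that $PU=U$, that $\chi U(t)\in H^1_0$, and that
$$(\partial_tU,y)+(\nabla U,\nabla y)=(U\otimes U,\nabla y)$$
for all $y\in V$ with bounded support. The pressure is given by \eqref{derham}.

(ii) On a cube $C$ of side $\sqrt t$, we have
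$$\|U\|^2_{4,C}\le c_Tt^{-1/4}k_U^2,\qquad\|y\|^2_{4,C}\le ct^{1/4}\big(\|\nabla y\|^2_{2,C}+t^{-1}\|y\|^2_{2,C}\big).$$
Multiply, sum over $C$, and use \eqref{k}, decreasing $\varepsilon_T$ if necessary. The same proof applies to $Sa$ in place of $U$.

(iii) Put $U'=U_{a'}$ and $D_0=S(\cdot)P(a-a')\in\mathcal E_T$. Then
\begin{equation}\label{diff}
D=D_0+\mathcal LD,\qquad\mathcal LD:=-\mathcal B(D,U)-\mathcal B(U',D).
\end{equation}
The operator $\mathcal L$ is a contraction for the norm $\sup_tk_D(t)$. Hence $D=\sum_nD_n$ in that norm, where $D_n=\mathcal L^nD_0$. If $D_n\in\mathcal E_T$, then $F_n=D_n\otimes U+U'\otimes D_n\in L_2(Q_T)$ by (ii). So $D_{n+1}\in\mathcal E_T$, $D_{n+1}(0)=0$, and
$$\tfrac d{dt}\|D_{n+1}\|_2^2+\|\nabla D_{n+1}\|_2^2\le\|F_n\|_2^2\le\tfrac12\big(\|\nabla D_n\|_2^2+\mu\|D_n\|_2^2\big),$$
where $\mu=c_T(m_a^2+m_{a'}^2)/t\in L_1(0,T)$. Multiply by $\exp(-\int_0^t\mu)$ and integrate. We see that the numbers
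$$\int_0^Te^{-\int_0^t\mu}\big(\|\nabla D_n\|_2^2+\mu\|D_n\|_2^2\big)\,dt$$
are at least halved at each step. Hence $\sum F_n$ converges in $L_2(Q_T)$, and $\sum D_n$ converges in $\mathcal E_T$. This proves (iii).

(iv) By (i), \eqref{k} and the Arzel\`a-Ascoli theorem, the fields $U_{a^{(m)}}$ are precompact in $C([t_1,T];L_4(B(R)))$ for all $t_1$ and $R$. Any limit $U$ is locally Lipschitz in time with values in $Y$, and $k_U\le\varepsilon'_T$. The operators $S(t)$ and $G(t)$ are weakly continuous on $L_2(\omega\,dx)$. By dominated convergence, $U$ solves \eqref{mild} with datum $a$. Hence $U=U_a$.

(v) By (i), the field $U(t_1)$ belongs to $X$ and is bounded in $L_6$ on unit balls. By the first inequality in \eqref{m1}, it is $\tau$-small for small $\tau$. The semigroup property shows that $U(t_1+\cdot)$ solves \eqref{mild} with this datum. Moreover, $k_{U(t_1+\cdot)}(t)\le(t/t_1)^{1/8}k_U(t_1+t)$. The claim follows from uniqueness. \qed

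\medskip
Finally, suppose that $v^1=S(\cdot)v_0\in L_4(Q_T)$, and let $b=v_0-Pa\in H$. Since $v^1=Sa+Sb$, we have $|Sa|^2\le|v^1|^2+2|Sa||Sb|$. The right-hand side belongs to $L_2(Q_T)$ by (ii). The field $D=U_a-Sa$ solves \eqref{diff} with $U'=Sa$ and $D_0=-\mathcal B(Sa,Sa)\in\mathcal E_T$. By the proof of (iii), $D\in\mathcal E_T$ and $D(0)=0$. So $U_a-v^1=D-Sb$ belongs to $\mathcal E_T$ and has the initial value $-b$. This proves the last claim of Remark \ref{compare}.

\end{document}
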